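\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\DeclareMathOperator{\Ent}{Ent}

\title[Counting Hamilton cycles from first principles]{Counting Hamilton cycles in Dirac hypergraphs from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glock, Gould, Joos, K\"uhn and Osthus proved that an $n$-vertex $k$-uniform hypergraph with minimum codegree at least $(1/2+\gamma)n$ has $\exp(n\ln n-\Theta(n))$ tight Hamilton cycles. Their proof, like the simpler one of Montgomery and Pavez-Sign\'e, rests on the theorem of R\"odl, Ruci\'nski and Szemer\'edi that one such cycle exists. We give a short proof in which the only quoted result is Hoeffding's inequality, and which therefore reproves the existence theorem as well. One further calculation gives the sharp lower bound $(1/2+\gamma-o(1))^n n!$ recently obtained by Joos and Xie.
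\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting Hamilton cycles in graphs}
By Dirac's theorem~\cite{D}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\geq3$ vertices. The same condition forces very many of them. S\'ark\"ozy, Selkow and Szemer\'edi~\cite{SSS} obtained the lower bound $c^n n!$ for a constant $c>0$. Cuckler and Kahn~\cite{CK} improved this to the optimal $(1/2-o(1))^n n!$, using a random walk guided by a perfect fractional matching of large entropy.

\subsection{Hamilton cycles in hypergraphs}
Let $G$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices. Its \emph{minimum codegree} $\delta(G)$ is the largest $d$ such that every set of $k-1$ vertices lies in at least $d$ edges. A \emph{tight Hamilton cycle} is given by placing all the vertices around a circle so that each interval of $k$ vertices is an edge. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} showed that such a cycle exists if $\delta(G)\geq(1/2+\gamma)n$ and $n$ is large, which settles a conjecture of Katona and Kierstead~\cite{KK} asymptotically. Their proof combines a connecting lemma, an absorbing path, a reservoir, and a path cover obtained from the weak hypergraph regularity lemma.

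Under the same condition, Ferber, Krivelevich and Sudakov~\cite{FKS} and Ferber, Hardiman and Mond~\cite{FHM} counted Hamilton cycles in which consecutive edges share fewer than $k-1$ vertices. Tight cycles were first counted by Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO}.

\subsection{The main result}
We give a new proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GGJKO}}]\label{main}
Fix $k\geq2$ and $\gamma>0$. As $n\to\infty$, every $n$-vertex $k$-graph $G$ with $\delta(G)\geq(1/2+\gamma)n$ has $\exp(n\ln n-\Theta(n))$ tight Hamilton cycles.
\end{theorem}

The proof in~\cite{GGJKO} builds a fractional matching by switchings, and analyses a self-avoiding random walk by coupling, mixing and martingale estimates. The simplest earlier proof that we know is due to Montgomery and Pavez-Sign\'e~\cite{MPS}. They show that many partitions of the vertex set into bounded parts inherit the codegree condition, and then take a Hamilton path in each part. Kelly, M\"uyesser and Pokrovskiy~\cite{KMP} also use bounded parts, and obtain a spread distribution on the cycles. All three proofs are reductions to the existence of tight Hamilton paths with prescribed ends. That statement~\cite[Lemma 3.7]{GGJKO} is in turn deduced from the main theorem of~\cite{RRS} and two of its lemmas.

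Our proof occupies Sections~\ref{prelims}--\ref{long}. It is comparable in length to the reduction in~\cite{MPS} alone, but it assumes no result about Hamilton cycles, Hamilton paths or perfect matchings. It uses no regularity lemma, reservoir, mixing estimate or martingale.

The argument is also precise enough to give the best constant, which the methods of~\cite{GGJKO,KMP,MPS} do not provide. In the appendix we deduce the following theorem of Joos and Xie, which resolved conjectures from~\cite{FHM,GGJKO}.

\begin{theorem}[\cite{JX}]\label{sharp}
Under the assumptions of Theorem~\ref{main}, $G$ has at least $(1/2+\gamma-o(1))^n n!$ tight Hamilton cycles.
\end{theorem}

\section{Sketch of the proof of Theorem~\ref{main}}

\subsection{Basic notation}
From now on $k\geq2$ and $0<\gamma<1/2$ are fixed, $n$ is sufficiently large, and $G$ is a $k$-graph on an $n$-set $V$ with $\delta(G)\geq(1/2+\gamma)n$. Asymptotic notation may depend on $k$ and $\gamma$ only. For a $(k-1)$-set $S\subseteq V$, let $N(S)\coloneqq\{v: S\cup\{v\}\in E(G)\}$.

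We write $(U)_j$ for the set of sequences of $j$ distinct elements of $U$. We denote concatenation by juxtaposition, and sometimes treat a sequence as the set of its entries. A \emph{window} of a sequence consists of $k$ consecutive entries. A \emph{walk} is a sequence of vertices all of whose windows are edges, and a \emph{path} is a walk with no repeated vertex. A path $x_1\dots x_{2k-2}$ is a \emph{$v$-absorber} if
\[
x_1\dots x_{k-1}\,v\,x_k\dots x_{2k-2}
\]
is also a path.

Two vertices are consecutive on a tight Hamilton cycle exactly when they share $k-1$ of its edges. So the edge set of the cycle determines the ordering, up to rotation and reflection.

\subsection{Outline of the argument}
We grow a path in rounds, while ensuring that every neighbourhood $N(S)$ contains more than half of the set $U$ of unused vertices.

The main observation is that there is a simple random walk in $U$ each of whose vertices is \emph{exactly} uniformly distributed. A step of a walk replaces the last $k-1$ vertices $(x,T)$ by $(T,y)$, where $xy$ is an edge in the link of the $(k-2)$-tuple $T$. This link is an ordinary graph satisfying Dirac's condition, so its edges support a doubly stochastic matrix. If we use that matrix to choose $y$ from $x$, then a uniformly random tuple remains uniformly random. The matrices for different links need not be related in any way.

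In each round we take many short independent copies of this walk. They are likely to be disjoint paths, to take a fair share of each neighbourhood, and to contain an absorber for every vertex. We join them using a few more vertices of $U$. After about $n^{4/5}$ rounds only about $\sqrt n$ vertices remain. We close the cycle, and insert each remaining vertex into the piece built in a different round. Multiplying the numbers of choices in the rounds gives the count.

Several ingredients are borrowed. The scheme of repeatedly removing short random paths while preserving the codegrees is that of~\cite{GGJKO}, which builds on~\cite{CK}. Walks so short that they avoid themselves by chance are used in~\cite{JX}. The absorbers, and their greedy construction, come from~\cite{RRS}. Further sources are given with the lemmas. What appears to be new is to balance the links separately, and to let independent stationary walks do the covering, absorbing and counting at once.

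\section{Preliminaries}\label{prelims}

\subsection{Notation}
Set
\[
t\coloneqq\lceil n^{1/10}\rceil,\qquad L\coloneqq k^2-1,\qquad b\coloneqq t(t+L),\qquad \eps\coloneqq n^{-1/30}.
\]
A round will use $t$ walks on $t$ vertices and $t$ connections on $L$ vertices, so $b$ vertices in all. For non-empty $U\subseteq V$, let
\[
\alpha(U)\coloneqq\min_{S\in\binom{V}{k-1}}\frac{|N(S)\cap U|}{|U|}.
\]
Note that $S$ need not lie in $U$. We call $U$ \emph{dense} if $|U|\geq\sqrt n$ and $\alpha(U)\geq(1+\gamma)/2$. In that case any two neighbourhoods share at least $\gamma|U|$ vertices of $U$. Since $b=o(\sqrt n)$, it follows that
\begin{equation}\label{common}
|(N(S)\cap N(S')\cap U)\setminus W|\geq\gamma|U|/2\qquad\text{whenever } S,S'\in\tbinom{V}{k-1}\text{ and }|W|\leq2b.
\end{equation}

\subsection{Probabilistic tools}
We use two classical facts. The second is due to Erd\H{o}s~\cite{E}, and we include its proof.

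\begin{lemma}[Hoeffding~\cite{H}]\label{hoeffding}
If $Z_1,\dots,Z_t$ are independent random variables in $[0,1]$, each with mean $\mu$, then $\prob{Z_1+\dots+Z_t\geq(\mu+\eta)t}\leq e^{-2\eta^2t}$ for all $\eta>0$.
\end{lemma}

\begin{lemma}\label{box}
Let $s\geq1$ and $\beta>0$, and let $U$ be a finite set which is large in terms of $s$, $\beta$ and $k$. Then every $F\subseteq U^s$ with $|F|\geq\beta|U|^s$ contains a product of $s$ sets of size $k$.
\end{lemma}

\begin{proof}
The case $s=1$ is clear. For $s>1$, let $F_u\coloneqq\{w\in U^{s-1}:(u,w)\in F\}$, and choose $u_1,\dots,u_k\in U$ uniformly and independently. By convexity, the expected density of $F_{u_1}\cap\dots\cap F_{u_k}$ in $U^{s-1}$ is at least $\beta^k$. Two of the $u_i$ coincide with probability at most $k^2/|U|\leq\beta^k/2$. So for some distinct $u_1,\dots,u_k$ the intersection has density at least $\beta^k/2$, and we apply induction to it.
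\end{proof}

\subsection{Connecting paths}
The next lemma is a version of~\cite[Lemma 2.4]{RRS}. The strategy of building walks by exchanging vertices through common neighbours, and then passing from many walks to a path, is used by Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS1,PSS2}.

\begin{lemma}[Connecting Lemma]\label{connect}
Let $U$ be dense, let $W\subseteq V$ with $|W|\leq b$, and let $\bA,\bB\in(V)_{k-1}$ be disjoint. Then $\bA Q\bB$ is a path for some $Q\in(U\setminus W)_L$.
\end{lemma}

\begin{proof}
Put $r\coloneqq k-1$. Take $3r$ variables $x_1,\dots,x_r,y_1,\dots,y_r,z_1,\dots,z_r$, write $\bD_i\coloneqq y_1\dots y_i\,x_{i+1}\dots x_r$ for $0\leq i\leq r$, and consider the word
\begin{equation}\label{word}
\bA\ \bD_0\,z_1\,\bD_1\,z_2\,\bD_2\cdots z_r\,\bD_r\ \bB.
\end{equation}
It has $kr+r=L$ entries between $\bA$ and $\bB$. Each window either lies in $\bA\bD_0$ or $\bD_r\bB$, or is equal as a set to $\bD_{i-1}\cup\{z_i\}$ or $\bD_i\cup\{z_i\}$ for some $i$. In particular, no window contains a variable twice.

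Let $F\subseteq U^{3r}$ be the set of assignments of distinct vertices of $U\setminus(W\cup\bA\cup\bB)$ to the variables which make~\eqref{word} a walk. To find one, choose $x_1,\dots,x_r$ in turn to extend $\bA$ forwards, then $y_r,\dots,y_1$ to extend $\bB$ backwards, and then each $z_i$ in $N(\bD_{i-1})\cap N(\bD_i)$. By~\eqref{common}, this shows that $|F|\geq(\gamma|U|/2)^{3r}$.

Lemma~\ref{box} now gives a set of $k$ values for each variable such that every combination of these values lies in $F$. The sets are disjoint, since members of $F$ have distinct entries. Each variable occurs at most $k$ times in~\eqref{word}, so we can replace its occurrences by distinct values from its set. Every window then agrees with some assignment in $F$, and so is an edge.
\end{proof}

\section{Normal perfect fractional matchings in graphs}\label{fractional}

We need perfect fractional matchings only in ordinary graphs. They should be \emph{normal} in the sense of~\cite{GGJKO}, meaning that all edges have weights of the same order. We use the Sinkhorn scaling~\cite{SK} of the adjacency matrix, which is the maximum entropy weighting considered in~\cite{CK}. Bounds of the following kind are known (see for example~\cite{Y}), but a direct proof is short.

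\begin{lemma}\label{normal}
Let $H$ be a graph on $h$ vertices with minimum degree at least $(1+\gamma)h/2$. There is a symmetric matrix $p$, indexed by $V(H)$ and with all row sums $1$, such that
\[
\frac{\gamma}{h}\leq p(x,y)\leq\frac1{\gamma h}\quad\text{if }xy\in E(H),\qquad p(x,y)=0\quad\text{otherwise}.
\]
\end{lemma}

\begin{proof}
Consider the vectors $a\in[0,\infty)^{V(H)}$ with $\sum_x a_x\,a(N_H(x))=h$, where $a(Y)\coloneqq\sum_{y\in Y}a_y$. They form a closed set which contains a positive constant vector. Given such an $a$, let $M=a_u$ be its largest coordinate, and put $Y\coloneqq N_H(u)$ and $d\coloneqq|Y|>h/2$. We have $a_y\leq h/M$ for $y\in Y$, so $\prod_xa_x\leq h^dM^{h-2d}$, which tends to $0$ as $M\to\infty$. Hence we may choose $a$ to maximise $\prod_x a_x$, and this $a$ is positive.

By Lagrange multipliers, applied to $\sum_x\ln a_x$, the quantity $a_x\,a(N_H(x))$ is the same for all $x$. By the constraint it equals $1$. So the matrix with $p(x,y)\coloneqq a_xa_y$ on edges, and $0$ elsewhere, has all row and column sums $1$.

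The rows indexed by $Y$ have total weight $d$, of which at most $h-d$ lies in columns outside $Y$. Since $a(Y)=1/M$, we obtain
\[
M^{-2}=a(Y)^2\geq\sum_{x,y\in Y}p(x,y)\geq2d-h\geq\gamma h.
\]
Thus $p(x,y)\leq M^2\leq1/(\gamma h)$. Moreover, $a_x=1/a(N_H(x))\geq1/(hM)$ for every $x$, so every edge has $p(x,y)\geq1/(hM)^2\geq\gamma/h$.
\end{proof}

\section{Counting short paths}\label{short}

The following lemma describes one round of the construction.

\begin{lemma}[Iteration Lemma]\label{iteration}
Let $U$ be dense, let $m\coloneqq|U|$, and let $\bA\in(V\setminus U)_{k-1}$. There are at least $(\gamma m/4)^{t^2}$ sequences $P\in(U)_b$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $\bA P$ is a path;
\item for every $v\in V$, some $2k-2$ consecutive vertices of $P$ form a $v$-absorber;
\item $\alpha(U\setminus P)\geq\alpha(U)-\eps b/(m-b)$.
\end{enumerate}
\end{lemma}

\subsection{The random walk}
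We first construct the walk from which these sequences are assembled.

\begin{lemma}\label{walk}
Let $U$ be dense and let $m\coloneqq|U|$. There is a random walk $\cX=X_1\dots X_t$ with entries in $U$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item each $X_i$ is uniformly distributed on $U$;
\item given $X_1,\dots,X_{i-1}$, each value of $X_i$ has probability at most $2/(\gamma m)$;
\item for every $v\in V$, the sequence $X_1\dots X_{2k-2}$ is a $v$-absorber with probability at least $c\coloneqq(\gamma^2/2)^{2k-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\in(U)_{k-2}$, the \emph{link} of $T$ is the graph on $U\setminus T$ in which $xy$ is an edge if $T\cup\{x,y\}\in E(G)$. (If $k=2$, then $T$ is empty.) It has $h=m-k+2$ vertices and minimum degree at least $\alpha(U)m\geq(1+\gamma)h/2$. Let $p_T$ be the matrix given by Lemma~\ref{normal}.

Choose $(X_1,\dots,X_{k-1})\in(U)_{k-1}$ uniformly. Thereafter, if the last $k-1$ vertices are $(x,T)$, let the next vertex be $y$ with probability $p_T(x,y)$. This produces a walk. At every step, including the first $k-1$, each possible next vertex has conditional probability between $\gamma/m$ and $2/(\gamma m)$. In particular, (b) holds.

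Suppose that the last $k-1$ vertices are uniformly distributed on $(U)_{k-1}$. One step later, they equal a given $(T,y)\in(U)_{k-1}$ with probability
\[
\sum_{x\in U\setminus T}\frac{p_T(x,y)}{|(U)_{k-1}|}=\frac{1}{|(U)_{k-1}|}.
\]
So any $k-1$ consecutive vertices are uniformly distributed on $(U)_{k-1}$, which gives (a).

For (c), choose distinct $x_1,\dots,x_{2k-2}\in U\setminus\{v\}$ in turn, subject to $x_{k-1}\in N(\{x_1,\dots,x_{k-2},v\})$ and
\[
x_i\in N(\{x_{i-k+1},\dots,x_{i-1}\})\cap N(\{x_{i-k+2},\dots,x_{i-1},v\})\qquad\text{for }k\leq i\leq2k-2.
\]
By~\eqref{common} there are at least $(\gamma m/2)^{2k-2}$ such sequences. Each is a $v$-absorber, and $\cX$ begins with it with probability at least $(\gamma/m)^{2k-2}$.
\end{proof}

\subsection{Independent walks are likely to be good}
We now sample the walk repeatedly.

\begin{proof}[Proof of Lemma~\ref{iteration}]
Let $\cX_1,\dots,\cX_t$ be independent copies of the walk from Lemma~\ref{walk}. For $S\in\binom V{k-1}$, put $\mu_S\coloneqq|N(S)\cap U|/m$. Call an outcome \emph{good} if
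\begin{enumerate}[label=\upshape(G\arabic*)]
\item the $t^2$ entries of the walks are distinct;
\item for every $v\in V$, one of the walks begins with a $v$-absorber;
\item for every $S$, at most $(\mu_S+\eps/2)t^2$ of the entries lie in $N(S)$.
\end{enumerate}
Revealing the entries one at a time and using (b), we see that (G1) fails with probability at most $2t^4/(\gamma m)$. By (c), (G2) fails with probability at most $n(1-c)^t$. By (a), the proportion of entries of $\cX_j$ in $N(S)$ has mean $\mu_S$. So by Lemma~\ref{hoeffding}, (G3) fails with probability at most $n^{k-1}e^{-\eps^2t/2}$. Since $m\geq\sqrt n$ and $\eps^2t\geq n^{1/30}$, we have
\begin{equation}\label{bad}
\prob{\text{the outcome is not good}}=O(n^{-1/10}).
\end{equation}
By (b), no outcome has probability above $(2/(\gamma m))^{t^2}$. Hence there are at least $\frac12(\gamma m/2)^{t^2}\geq(\gamma m/4)^{t^2}$ good outcomes.

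Given a good outcome, apply Lemma~\ref{connect} $t$ times, to join $\bA$ to $\cX_1$ and each $\cX_{j-1}$ to $\cX_j$. Each time, let $W$ consist of the vertices of the walks and of the earlier connections. We obtain
\[
P\coloneqq Q_1\cX_1\,Q_2\cX_2\cdots Q_t\cX_t\in(U)_b
\]
satisfying (i) and (ii). Each $Q_j$ has exactly $L$ vertices, so different outcomes give different sequences $P$. Finally, (G3) gives $|N(S)\cap P|\leq(\mu_S+\eps/2)t^2+Lt\leq(\mu_S+\eps)b$ for every $S$. Therefore $|N(S)\cap(U\setminus P)|\geq\mu_S(m-b)-\eps b$, which implies (iii).
\end{proof}

\section{Counting and absorbing long paths}\label{long}

It remains to iterate Lemma~\ref{iteration}. No further randomness is needed.

\begin{proof}[Proof of Theorem~\ref{main}]
There are at most $n!=\exp(n\ln n-n+o(n))$ tight Hamilton cycles, so only the lower bound requires proof. Fix $\bA\in(V)_{k-1}$, and put $U_0\coloneqq V\setminus\bA$ and $m_i\coloneqq|U_0|-ib$. Let $R$ be the largest integer with $m_R\geq\sqrt n$. As $b=\Theta(n^{1/5})$, we have $b\leq m_R\leq2\sqrt n\leq R$.

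\smallskip
\emph{Building a long path.}
For $i=1,\dots,R$, apply Lemma~\ref{iteration} to $U_{i-1}$ and the last $k-1$ vertices of the path $\bA P_1\dots P_{i-1}$. Let $P_i$ be any of the sequences it provides, and put $U_i\coloneqq U_{i-1}\setminus P_i$, so that $|U_i|=m_i$. Since $m_j\geq(R-j+1)b$, property (iii) shows that at each stage
\begin{equation}\label{density}
\alpha(U_i)\geq\alpha(U_0)-\eps\sum_{j=1}^i\frac b{m_j}\geq\frac12+\gamma-\frac kn-\eps(1+\ln n)=\frac12+\gamma-o(1).
\end{equation}
So, by induction, all of $U_0,\dots,U_R$ are dense and all $R$ rounds can be carried out, whatever choices are made.

\smallskip
\emph{Completing it to a Hamilton cycle.}
By Lemma~\ref{connect} there is $Q\in(U_R)_L$ which joins the last $k-1$ vertices of $P_R$ to $\bA$. Then every window of the cyclic sequence $\bA P_1\dots P_RQ$ is an edge. Let $v_1,\dots,v_s$ be the vertices it misses, and note that $s\leq m_R\leq R$. For each $i\leq s$, use property (ii) to insert $v_i$ into the middle of a $v_i$-absorber in $P_i$. These absorbers are disjoint, and every new window consists of some $v_i$ and $k-1$ consecutive vertices of its absorber. So the result is a tight Hamilton cycle.

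\smallskip
\emph{Counting.}
We can recover $(P_1,\dots,P_R)$ from this cycle, its direction and the set $U_R$, by deleting $U_R$ and reading onwards from $\bA$. So each cycle arises at most $2n^{2\sqrt n}=e^{o(n)}$ times. With $\rho\coloneqq\gamma/4$, there are at least $(\rho m_i)^{t^2}$ choices for $P_{i+1}$. Since $Rt^2\leq n$ and $m_i^b\geq m_i!/m_{i+1}!$, the number of tight Hamilton cycles is at least
\begin{equation}\label{count}
e^{-o(n)}\prod_{i=0}^{R-1}(\rho m_i)^{t^2}\geq e^{-o(n)}\rho^n\left(\frac{m_0!}{m_R!}\right)^{t^2/b}=e^{-o(n)}\rho^n\,n!.
\end{equation}
The last step uses $\ln(m_0!/m_R!)=\ln n!-O(\sqrt n\ln n)$ and $t^2/b=1-O(n^{-1/10})$. The right-hand side is $\exp(n\ln n-O(n))$, as required.
\end{proof}

\section{Concluding remarks}

The factor $\rho^n$ in~\eqref{count} comes only from bounding the probability of a good outcome by its maximum. Using entropy at that point gives Theorem~\ref{sharp} with no change to the construction, as the appendix shows. Joos and Xie~\cite{JX} also prove a finer bound in terms of the entropy of $G$, which we do not recover.

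Our proof relies on the codegrees being above $n/2$, both to find common neighbours and to balance the links. By contrast, the reductions in~\cite{KMP,MPS} apply to other spanning structures and degree conditions, once a suitable existence theorem is known. It would be interesting to know whether independent stationary walks give equally direct proofs in those settings.

\appendix
\section{Proof of Theorem~\ref{sharp}}

Write $\Ent$ for Shannon entropy with natural logarithms. We count good outcomes by their entropy, as in~\cite{JX}.

We first check that the matrix constructed in Lemma~\ref{normal} satisfies the entropy bound of Cuckler and Kahn~\cite{CK}. In the notation of that proof, $1=M\,a(Y)\leq dM^2$, so $M\geq d^{-1/2}$. Applying the AM--GM inequality on $Y$ and using $h-2d<0$, we get
\[
\prod_xa_x\leq\Big(\frac1{dM}\Big)^dM^{h-d}=d^{-d}M^{h-2d}\leq d^{-h/2}.
\]
All row and column sums of $p$ are $1$, so the average entropy of a row is
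\begin{equation}\label{row}
\frac1h\sum_x\sum_{y\in N_H(x)}p(x,y)\ln\frac1{a_xa_y}=-\frac2h\sum_x\ln a_x\geq\ln d\geq\ln\delta(H).
\end{equation}

Now consider the walk from Lemma~\ref{walk}, and put $\alpha\coloneqq\alpha(U)$. We claim that
\[
\Ent(X_i\mid X_1,\dots,X_{i-1})\geq\ln(\alpha m)\qquad\text{for }1\leq i\leq t.
\]
For $i<k$ the left-hand side is $\ln(m-i+1)$, and $\alpha m\leq m-k+1$, as we see by taking $S\subseteq U$ in the definition of $\alpha$. For $i\geq k$ the previous $k-1$ vertices $(x,T)$ are uniformly distributed, so given $T$ the step follows a uniformly random row of $p_T$. The link of $T$ has minimum degree at least $\alpha m$, so the claim follows from~\eqref{row}.

Let $K$ be the number of good outcomes in the proof of Lemma~\ref{iteration}. Using the chain rule for the first inequality, and conditioning on whether the outcome is good for the second, we have
\[
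t^2\ln(\alpha m)\leq\Ent(\cX_1,\dots,\cX_t)\leq\ln2+\ln K+\prob{\text{the outcome is not good}}\cdot t^2\ln m.
\]
By~\eqref{bad}, the last term is $o(t^2)$. So Lemma~\ref{iteration} in fact provides $K\geq((\alpha(U)-o(1))m)^{t^2}$ sequences, uniformly over all dense sets $U$. By~\eqref{density}, we may therefore take $\rho=1/2+\gamma-o(1)$ in~\eqref{count}. This proves Theorem~\ref{sharp}.\qed

\end{document}
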